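\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\newcommand{\dual}{\operatorname{D}}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
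\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{bfhpg}[Lemma]{}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Generalised friezes of Dynkin type]{Generalised friezes of Dynkin type and a converse for the modified Caldero-Chapoton map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Holm and J\o rgensen proved that the modified Caldero-Chapoton map of a rigid object is a generalised frieze, meaning that its mesh differences are $0$ or $1$.

We prove the converse in type $A$: each generalised frieze of positive integers comes from a unique basic rigid object. This extends the Conway-Coxeter bijection from triangulations to all polygon dissections. The analogous result holds for the derived category and its orbit categories.

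The converse fails for every other connected acyclic quiver. For all Dynkin quivers we classify the positive generalised friezes on the cluster category. Each is given by a rigid object and, on each block of its Iyama-Yoshino reduction, either the constant $1$ or an ordinary frieze without the entry $1$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A generalised frieze is obtained by relaxing the diamond rule of Conway and Coxeter so that the determinant may be $0$ as well as $1$. Holm and J\o rgensen \cite{HJ} constructed generalised friezes from rigid objects of triangulated categories.

This paper finds all generalised friezes of positive integers on cluster categories of Dynkin type. In particular, it determines when the construction of \cite{HJ} accounts for all of them.

\subsection{Background}
Let $\sC$ be a $\BC$-linear $\Hom$-finite Krull-Schmidt triangulated category with a Serre functor and suspension $\Sigma$. A \emph{generalised frieze} is an integer valued map $\varphi$ on isomorphism classes of objects such that $\varphi(c_1\oplus c_2)=\varphi(c_1)\varphi(c_2)$ and
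\[
  \eps(c)=\eps_\varphi(c):=\varphi(\tau c)\varphi(c)-\varphi(b)\in\{0,1\}
\]
for each Auslander-Reiten (AR) triangle $\tau c\to b\to c$. It is \emph{positive} if all its values are positive, and it is a \emph{frieze} if $\eps$ is always $1$.

For a rigid object $R$, set $Gc=\sC(R,\Sigma c)$, a module over $\End R$. The modified Caldero-Chapoton map is
\[
  \rho_R(c)=\sum_e\chi\big(\Gr_e(Gc)\big),
\]
the Euler characteristic of the variety of all submodules of $Gc$. There is a similar map $\rho_\sR$ for a rigid subcategory $\sR$. Theorem A of \cite{HJ} says that $\rho_R$ is a generalised frieze. Theorem B of \cite{HJ} identifies it, on the cluster category of type $A_n$, with the array attached to a polygon dissection by Bessenrodt, Holm, and J\o rgensen \cite{BHJ}.

Later work gave Laurent polynomial versions, multiplication formulae, and combinatorial models, see \cite{B}, \cite{CJ}, \cite{HJ2}, \cite{P}. As far as we know, no converse has been available, even in type $A$.

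Much more is known about ordinary positive friezes. They were classified in type $A$ by Conway and Coxeter \cite{CoCo} and in type $D$ by Fontaine and Plamondon \cite{FP}. They were enumerated in type $E_6$ by Cuntz and Plamondon \cite[appendix]{BFGST} and in types $E_7$ and $E_8$ by Zhang \cite{Z}. Their reduction at an entry $1$, and the reverse extension, are studied in \cite{BFGST}, \cite{FN}, \cite{GM}, \cite{KPQ}. These results use that a frieze is a ring homomorphism defined on a cluster algebra. A generalised frieze is not, and it is not even determined by its values on a section of the AR quiver.

\subsection{This paper}
For a positive generalised frieze $\varphi$, set
\[
  \sR_\varphi=\add\{\,r\in\ind\sC \mid \varphi(r)=1 \text{ and } \eps_\varphi(r)=1\,\}.
\]
If there are finitely many such $r$, their direct sum is denoted $R_\varphi$.

Let $\sC(Q)$ be the cluster category of a Dynkin quiver $Q$. The Iyama-Yoshino reduction $\sC_R$ at a rigid object $R$ is a product of cluster categories of connected Dynkin quivers, which we call its \emph{blocks}. Its indecomposable objects are those $c\notin\add R$ with $\sC(R,\Sigma c)=0$, so $\varphi$ can be restricted to them.

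{\bf Theorem A. }{\it
Let $Q$ be a Dynkin quiver. Sending $\varphi$ to $R_\varphi$ and the restriction of $\varphi$ to $\sC_{R_\varphi}$ is a bijection from the positive generalised friezes on $\sC(Q)$ to the pairs $(R,\theta)$ where
\begin{enumerate}
\item $R$ is a basic rigid object, possibly zero,
\item on each block of $\sC_R$, the map $\theta$ is either the constant $1$ or a positive frieze which is at least $2$ on each indecomposable object.
\end{enumerate}
The map $\rho_R$ corresponds to $(R,1)$.}

Friezes of the second kind in (ii) are known to exist only in type $D_m$ with $m$ composite and in type $E_8$. So Theorem A is explicit. For instance, there are $8212$, $59518$, and $520545$ positive generalised friezes in types $E_6$, $E_7$, and $E_8$. Only these explicit consequences use the known enumerations of friezes in types $D$ and $E$.

{\bf Theorem B. }{\it
\begin{enumerate}
\item Let $\sC$ be the bounded derived category of type $A_n$, or one of its triangulated orbit categories in the sense of \cite{K}. Then $\sR\mapsto\rho_\sR$ is a bijection from rigid subcategories to positive generalised friezes, with inverse $\varphi\mapsto\sR_\varphi$.
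\item If $Q$ is a connected acyclic quiver not of type $A$, then $\sC(Q)$ has a positive generalised frieze which is not of the form $\rho_R$.
\end{enumerate}}

By \cite{CCS}, part (i) gives a bijection between dissections of an $(n+3)$-gon and positive generalised friezes on $\sC(A_n)$. The latter are thus counted by the little Schr\"oder numbers $3,11,45,197,903,\ldots$. Part (i) also covers the higher cluster categories of type $A$.

Both classifications rest on a description of all positive generalised friezes on the derived category. A \emph{semibrick} of a Dynkin quiver is a set of indecomposable representations with no non-zero morphisms between distinct members.

{\bf Theorem C. }{\it
Let $Q$ be a Dynkin quiver with indecomposable projective representations $P_j$. Positive integers $x_j$ are the values $\varphi(\tau P_j)$ of a positive generalised frieze on $\sD^b(\BC Q)$ if and only if
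\[
  x_j=\prod_{B\in\cB}w(B)^{\dim B_j}
\]
for a semibrick $\cB$ and integers $w(B)\geq2$ such that, for each $B\in\cB$,
\begin{equation}\label{equ:div}
  w(B)\ \text{ divides }\ \prod_{B'\in\cB}w(B')^{\dim\Ext^1(B,B')}+\prod_{B'\in\cB}w(B')^{\dim\Ext^1(B',B)}.
\end{equation}
When $\varphi$ is knitted from the $x_j$, in either direction, the mesh difference can be chosen freely each time one divides by $1$, and is forced otherwise.}

The idea is to read the exponents of a prime in the $x_j$ as the dimension vector of a rigid representation, and to follow its summands through the AR quiver. They form a semibrick, and $\varphi$ is governed locally by an ordinary frieze on the thick subcategory which they generate.

Section \ref{sec:hearts} collects known material. Section \ref{sec:primes} proves Theorem C and Section \ref{sec:rigid} proves Theorem B(i). Sections \ref{sec:restriction} and \ref{sec:extension} construct the two directions of the bijection in Theorem A. Section \ref{sec:classification} completes the proofs of Theorems A and B and gives the enumeration.

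\section{Hearts, semibricks, and friezes}
\label{sec:hearts}

This section fixes notation and recalls standard facts; none of it is new. See \cite{H} and \cite{BMRRT} for derived and cluster categories.

\begin{Setup}
Unless otherwise stated, $Q$ is an orientation of a disjoint union of diagrams of types $A$, $D$, $E$. Our results can be proved one component at a time, so in proofs $Q$ may be assumed connected. We write $\sD=\sD^b(\BC Q)$, with Serre functor $S=\tau\Sigma$, and set $F=\tau^{-1}\Sigma$, so $\sC(Q)=\sD/F$. Unadorned $\Hom$ and $\Ext^1$ are computed in $\sD$, and $\dual$ is vector space duality. Subcategories are full and closed under isomorphisms, sums, and summands.

An indecomposable object of $\sD$ has endomorphism ring $\BC$ and no self-extensions. It has non-zero morphisms to and from only finitely many indecomposables. The AR quiver of $\sD$ has no oriented cycles. Generalised friezes on $\sC(Q)$ are the same as $F$-invariant generalised friezes on $\sD$.
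\end{Setup}

\begin{bfhpg}[Hearts and steps]\label{pg:hearts}
Each section of the AR quiver of $\sD$ consists of the indecomposable projectives $P_j$ of a subcategory $\sH$, equivalent to the representations of a reorientation of $Q$, such that $\ind\sD$ is the disjoint union of the $\Sigma^k\ind\sH$. We call such an $\sH$ a \emph{heart}, and write $M_j=\Hom(P_j,M)$ for $M\in\sH$. The set $\sH^\sharp=\ind\sH\cup\{\Sigma P_j\}_j$ is a fundamental domain for $F$. There are no non-zero morphisms from $F^k\sH^\sharp$ to $F^l\sH^\sharp$ for $k>l$.

If $s=P_i$ is simple, then replacing it by $\tau^{-1}s$ in the section gives a heart $\sH'$. We call $\sH\to\sH'$ the \emph{step at $s$}. The set $\ind\sH'$ is obtained from $\ind\sH$ by replacing $s$ by $\Sigma s$, which is simple injective in $\sH'$. The AR triangle ending in $s$ is $\tau s\to b\to s$ with $b=\bigoplus_{j\sim i}\tau P_j$, the sum being over the neighbours of $i$. For $M\in\sH$,
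\begin{equation}\label{equ:euler}
  \sum_{j\sim i}\dim M_j-\dim M_i=\dim\Ext^1(M,s)-\dim\Hom(M,s).
\end{equation}
If $s$ is not a summand of $M$, then $\Hom(M,s)=0$ and $M\in\sH'$, where its dimension at $i$ is $\dim\Ext^1(M,s)$.

Representations vanishing at $i$ can be viewed over either orientation. This gives an equivalence $\sigma$ between Serre subcategories of $\sH$ and $\sH'$. In $\sD$, the object $\sigma B$ is the universal extension
\[
  0\to s^k\to\sigma B\to B\to0,\qquad k=\dim\Ext^1(B,s).
\]
We have $\dim\Ext^1(\Sigma s,\sigma B)=k$ and $\Ext^1(s,B)=\Ext^1(\sigma B,\Sigma s)=0$.

There is a sequence of steps from $\sH$ to $\Sigma\sH$. For $Q$ connected and $M$ indecomposable, there is a unique heart $\sH_M$ in which $M$ is the only simple projective. Each heart containing $M$ leads to $\sH_M$ by steps at objects other than $M$. For $N$ indecomposable,
\begin{equation}\label{equ:HM}
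\begin{aligned}
  \Hom(M,N)\neq0&\ \Longrightarrow\ N\in\sH_M,\\
  \Ext^1(N,M)\neq0&\ \Longrightarrow\ N\in\sH_M\text{ or }N=\Sigma M.
\end{aligned}
\end{equation}
In particular, $\Hom(M,F^kN)\neq0$ for at most one $k$.
\end{bfhpg}

\begin{bfhpg}[The frieze of a weighted semibrick]\label{pg:psi}
A semibrick $\cB$ in $\sH$ is the set of simple objects of its extension closure $\sW$. This is an exact abelian subcategory, equivalent to the representations of a possibly disconnected or empty Dynkin quiver. The thick subcategory $\sT$ which it generates is equivalent to $\sD^b(\sW)$, and $\sW=\sT\cap\sH$. See \cite{R}, \cite{Br}, \cite{IT}. Let $P_B$ be the projective cover of $B\in\cB$ in $\sW$, and let $\tau_\sT$, $F_\sT$ be the functors $\tau$, $F$ of $\sT$.

Given weights $w(B)\in\BZ_{>0}$, knitting gives a unique frieze $\psi$ on $\sT$, with positive rational values, such that $\psi(\tau_\sT P_B)=w(B)$. Its values on indecomposables are the cluster variables of $\sW$ specialised at the weights. By \cite[thm.\ 3.4]{CC},
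\[
  \psi(M)=\sum_e\chi\big(\Gr^\sW_e(M)\big)\prod_{B\in\cB}w(B)^{-\langle e,B\rangle-\langle B,[M]-e\rangle}
  \quad\text{for }M\in\sW,
\]
where $\langle-,-\rangle$ is the Euler form. We use the following facts.

(F1) The map $\psi$ is $F_\sT$-invariant, so $\psi(\Sigma P_B)=w(B)$. By the displayed formula, deleting a member of weight $1$ from $\cB$ does not change the values on the resulting smaller category $\sW$.

(F2) The map $\psi$ has integer values if and only if \eqref{equ:div} holds for each $B$. Indeed, the quotients in \eqref{equ:div} are the first mutations of the initial cluster, and an acyclic cluster algebra is generated by these and the initial cluster \cite[thm.\ 1.20]{BFZ}. We then call $(\cB,w)$ \emph{integral}.

(F3) A tilting object of $\sW$ generates $\sT$. Its summands form a cluster, so their values determine $\psi$.

(F4) Let $a,M\in\ind\sT$ have $\dim\Ext^1(M,a)=1$, and let $a\to e\to M$ and $M\to e'\to F_\sT a$ be non-split triangles in $\sT$. Then $\psi(a)\psi(M)=\psi(e)+\psi(e')$. This is the exchange relation of \cite[thm.\ 2]{CK}. It applies because $\Ext^1(M,a)$ is also one-dimensional in $\sT/F_\sT$, by the last sentence of paragraph \ref{pg:hearts}.
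\end{bfhpg}

The following is known, cf.\ \cite{GM}, and has a short proof.

\begin{Lemma}\label{lem:ones}
If $(\cB,w)$ is integral and $M,N\in\sW$ have $\Ext^1(M,N)\neq0$, then $\psi(M)\psi(N)>1$.
\end{Lemma}

\begin{proof}
Take a non-split sequence $0\to N\to E\to M\to0$. For $d\in\ind\sW$, let $m_d$ be the dimension of the cokernel of $\Hom(d,E)\to\Hom(d,M)$. The $m_d$ are not all zero, and they vanish for projective $d$. In the split Grothendieck group of $\sW$,
\[
  [N]+[M]-[E]=\sum_dm_d\big([\tau_\sT d]+[d]-[b_d]\big),
\]
where $b_d$ is the middle term of the AR sequence, since each $\dim\Hom(d,-)$ agrees on the two sides. Hence $\psi(M)\psi(N)=\psi(E)\prod_d(1+1/\psi(b_d))^{m_d}>1$.
\end{proof}

\section{Prime factorisation}
\label{sec:primes}

This section proves Theorem C.

\begin{Definition}\label{def:B}
Let $\varphi$ be a positive generalised frieze on $\sD$ and $\sH$ a heart. For each prime $p$, let $M^p\in\sH$ be the unique rigid representation whose dimension at $j$ is the exponent of $p$ in $\varphi(\tau P_j)$. For $B\in\ind\sH$, set
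\[
  w(B)=\prod_pp^{\,\text{multiplicity of $B$ in $M^p$}},
\]
and let $\cB=\{B\mid w(B)>1\}$. Then
\begin{equation}\label{equ:section}
  \varphi(\tau P_j)=\prod_{B\in\cB}w(B)^{\dim B_j}.
\end{equation}
\end{Definition}

Given a step $\sH\to\sH'$ at $s=P_i$, data belonging to $\sH'$ are marked with a prime. Objects outside a weighted set are given weight $1$.

\begin{Definition}\label{def:reflection}
Let $(\cB,w)$ and $(\cB',w')$ be weighted sets of indecomposables of $\sH$ and $\sH'$. They are \emph{reflections} of each other if each $B\in\cB\setminus\{s\}$ vanishes at $i$, if $\cB'\setminus\{\Sigma s\}=\sigma(\cB\setminus\{s\})$ with $w'(\sigma B)=w(B)$, and if
\begin{equation}\label{equ:reflection}
  w(s)\,w'(\Sigma s)=1+\prod_{B\in\cB}w(B)^{\dim\Ext^1(B,s)}.
\end{equation}
\end{Definition}

\begin{Lemma}\label{lem:step}
The weighted sets of Definition \ref{def:B} satisfy the following.
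\begin{enumerate}
\item If $\eps(s)=0$, then $s\notin\cB$ and $(\cB',w')=(\cB,w)$.
\item If $\eps(s)=1$, then $(\cB,w)$ and $(\cB',w')$ are reflections of each other, with $w(s)=\varphi(\tau s)$ and $w'(\Sigma s)=\varphi(s)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Since $\varphi(s)=\varphi(b)/\varphi(\tau s)$, Equation \eqref{equ:euler} shows that the exponent of $p$ in $\varphi(s)$ is
\[
  \dim\Ext^1(M^p,s)-\dim\Hom(M^p,s).
\]
If $s$ were a summand of the rigid object $M^p$, this would be negative. So $s$ is not a summand. Thus $M^p$ lies in $\sH'$, where it is rigid and has the dimension vector prescribed by $\varphi$.

(ii) Now $\varphi(b)$ is coprime to $\varphi(\tau s)$. So $M^p$ vanishes at $i$ or at all neighbours of $i$. In either case $M^p=s^k\oplus N$, where $N$ vanishes at $i$ and $k$ is the exponent of $p$ in $\varphi(\tau s)$. Let $l$ be the exponent of $p$ in $\varphi(s)$. If $l>0$, then $p\nmid\varphi(b)$, so $N$ vanishes at the neighbours of $i$. Hence $(\Sigma s)^l\oplus\sigma N$ is rigid. It has the dimension vector prescribed for $\sH'$. Finally, by \eqref{equ:euler} and \eqref{equ:section}, Equation \eqref{equ:reflection} is the relation $\varphi(\tau s)\varphi(s)=1+\varphi(b)$.
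\end{proof}

\begin{Lemma}\label{lem:div}
Let $(\cB,w)$ and $(\cB',w')$ be reflections of each other. Then \eqref{equ:div} holds for $s$ and for $\Sigma s$. It holds for $B\in\cB\setminus\{s\}$ if and only if it holds for $\sigma B$.
\end{Lemma}

\begin{proof}
The first claim is \eqref{equ:reflection}. For the second, put $k=\dim\Ext^1(B,s)$. Let $\alpha$ and $\beta$ be the two products in \eqref{equ:div}, taken over $\cB\setminus\{s\}$. Since $\sigma$ preserves $\Ext^1$, the two conditions are
\[
  w(B)\mid\alpha\,w(s)^k+\beta,\qquad w(B)\mid\alpha+\beta\,w'(\Sigma s)^k.
\]
They are identical if $k=0$. If $k>0$, they are equivalent because \eqref{equ:reflection} gives $w(s)w'(\Sigma s)\equiv1\pmod{w(B)}$.
\end{proof}

\begin{Proposition}\label{pro:semibrick}
The pair $(\cB,w)$ of Definition \ref{def:B} is an integral weighted semibrick.
\end{Proposition}

\begin{proof}
Follow $B\in\cB$ along a sequence of steps from $\sH$ to $\Sigma\sH$. At a step where it differs from $s$, leave it unchanged if $\eps(s)=0$ and replace it by its image under $\sigma$ if $\eps(s)=1$. By Lemma \ref{lem:step}, it remains in the set of Definition \ref{def:B}.

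There is a non-zero morphism $\sigma B\to B$, so the object being followed is always $B$ or a predecessor of $B$ in $\sD$. No such object lies in $\Sigma\sH$. So at some step it equals $s$, and then $\eps(s)=1$. At that step \eqref{equ:div} holds for it, and Lemma \ref{lem:div} carries \eqref{equ:div} back to $B$.

Now follow two distinct members of $\cB$ until one of them equals $s$. Up to that point they remain distinct, and the $\Hom$-spaces between them are unchanged. At that point the other one vanishes at $i$ by Lemma \ref{lem:step}(ii), so both $\Hom$-spaces are zero.
\end{proof}

\begin{proof}[Proof of Theorem C]
Necessity is Proposition \ref{pro:semibrick}. Conversely, let the values on the $\tau P_j$ be given by \eqref{equ:section} for an integral weighted semibrick with weights at least $2$, and consider a step at $s$.

If $s\notin\cB$, we can take $\eps(s)=0$. By \eqref{equ:euler}, the same weighted semibrick, viewed in $\sH'$, gives the values on the new section.

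If $s\in\cB$ or $\varphi(\tau s)=1$, then all members of $\cB\setminus\{s\}$ vanish at $i$, and we can take $\eps(s)=1$. Equation \eqref{equ:reflection} defines a positive integer $w'(\Sigma s)$, and the values on the new section are given by the reflection of $(\cB,w)$, omitting $\Sigma s$ if it has weight $1$. This is a semibrick, and it is integral by Lemma \ref{lem:div}.

So knitting can always be continued. Both choices are available if $\varphi(\tau s)=1$. If $\varphi(\tau s)>1$, then at most one of $\varphi(b)$ and $\varphi(b)+1$ is divisible by it. Knitting backwards is dual. A doubly infinite sequence of steps through the hearts $\Sigma^k\sH$ passes each mesh exactly once, so defines $\varphi$ on $\sD$.
\end{proof}

\section{The rigid subcategory of a generalised frieze}
\label{sec:rigid}

This section shows that $\sR_\varphi$ is rigid and deduces Theorem B(i).

\begin{Setup}\label{set:phi}
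Let $\varphi$ be a positive generalised frieze on $\sD$. For each heart, Proposition \ref{pro:semibrick} and paragraph \ref{pg:psi} give categories $\sW\subseteq\sT$ and a positive integral frieze $\psi$ on $\sT$. Put $\sR=\sR_\varphi$ and
\[
  \sR^-=\add\{\,c\in\ind\sD\mid\varphi(\tau c)=1\text{ and }\eps(c)=1\,\}.
\]
No indecomposable lies in both $\sR$ and $\sR^-$, since $\eps(c)=1$ implies $\varphi(\tau c)\varphi(c)\geq2$.
\end{Setup}

\begin{Lemma}\label{lem:transport}
Consider a step at $s$, and let $M\neq s$ be indecomposable in $\sH$.
\begin{enumerate}
\item We have $s\in\sW$ if and only if $\eps(s)=1$ and $s\notin\sR^-$. In this case $\psi(s)=\varphi(s)$.
\item We have $\Sigma s\in\sW'$ if and only if $\eps(s)=1$ and $s\notin\sR$. In this case $\psi'(\Sigma s)=\varphi(\tau s)$.
\item If $s$ is in neither $\sR$ nor $\sR^-$, then $(\sT,\psi)=(\sT',\psi')$.
\item If $M\in\sW$, then $M\in\sW'$ and $\psi'(M)=\psi(M)$, except possibly when $s\in\sR$ and $\Ext^1(M,s)\neq0$.
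\item If $M\in\sW'$, then $M\in\sW$ and $\psi(M)=\psi'(M)$, except possibly when $s\in\sR^-$ and $\Ext^1(\Sigma s,M)\neq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $\eps(s)=0$, everything follows from Lemma \ref{lem:step}(i). Let $\eps(s)=1$. Consider the semibricks $\cB\cup\{s\}$ and $\cB'\cup\{\Sigma s\}$ with $w(s)=\varphi(\tau s)$ and $w'(\Sigma s)=\varphi(s)$, and mark their data with a subscript $+$.

By Lemma \ref{lem:step}(ii), the second semibrick consists of the simple objects of the heart obtained from $\sW_+$ by the step at $s$ inside $\sT_+$. So $\sT_+=\sT'_+$. Equation \eqref{equ:reflection} is the mesh relation of this step, so $\psi_+=\psi'_+$ and $\psi_+(s)=\varphi(s)$. By (F1), $\psi_+(\Sigma s)=w(s)=\varphi(\tau s)$.

If $s\notin\sR^-$, then $\sW=\sW_+$. Otherwise $\sW$ is obtained by deleting the simple projective $s$, which has weight $1$, so it consists of the $M\in\sW_+$ with $\Ext^1(\Sigma s,M)=\Hom(s,M)=0$.

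If $s\notin\sR$, then $\sW'=\sW'_+$. Otherwise $\sW'$ is obtained by deleting the simple injective $\Sigma s$, which has weight $1$, so it consists of the $M\in\sW'_+$ with $\Ext^1(M,s)=\Hom(M,\Sigma s)=0$.

By (F1), $\psi$ and $\psi'$ agree with $\psi_+$ on $\sW$ and $\sW'$ respectively. All claims follow.
\end{proof}

\begin{Proposition}\label{pro:rigid}
The subcategory $\sR$ is rigid, $\sR^-=\Sigma^{-1}\sR$, and for each heart,
\[
  \ind(\sR\cap\sH)=\{\,M\in\ind\sW\mid\psi(M)=1\,\}.
\]
\end{Proposition}

\begin{proof}
Fix an indecomposable $M$. We claim that the property ``$M\in\sW$ and $\psi(M)=1$'' does not depend on the heart containing $M$. It is enough to consider a step at $s\neq M$.

Suppose that the property holds in $\sH$. If $s\in\sR$, then $s\in\sW$ and $\psi(s)=1$ by Lemma \ref{lem:transport}(i), so $\Ext^1(M,s)=0$ by Lemma \ref{lem:ones}. Hence the exception in Lemma \ref{lem:transport}(iv) does not occur, and the property holds in $\sH'$. The converse follows in the same way from parts (ii) and (v).

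In $\sH_M$, the property says $M\in\sR$, by Lemma \ref{lem:transport}(i). After a step at $\Sigma^{-1}M$, it says $\Sigma^{-1}M\in\sR^-$, by Lemma \ref{lem:transport}(ii). This proves both equalities.

Let $r,r'\in\ind\sR$ have $\Ext^1(r',r)\neq0$. By \eqref{equ:HM}, either $r'\in\sH_r$, which contradicts Lemma \ref{lem:ones}, or $r'=\Sigma r$. In the second case $r$ lies in both $\sR$ and $\sR^-$, which is impossible.
\end{proof}

\begin{bfhpg}[The theorem of Holm and J\o rgensen]\label{pg:HJ}
Each rigid subcategory $\sR$ of $\sD$ is functorially finite, and each $Gc=\Hom(-,\Sigma c)|_\sR$ has finite length. By \cite[thm.\ 3.3]{HJ}, $\rho_\sR$ is a generalised frieze, and $\eps(c)=0$ exactly when $G$ sends the AR triangle ending in $c$ to a split short exact sequence. By \cite[lem.\ 1.12]{HJ}, the image is short exact if and only if $c$ is in neither $\sR$ nor $\Sigma^{-1}\sR$.

Let $\sD/\Phi$ be a triangulated orbit category as in \cite{K}. Its AR triangles are the images of those of $\sD$. So its generalised friezes and rigid subcategories are the $\Phi$-invariant ones of $\sD$. The map $\rho$ is compatible with this identification. Indeed, in the orbit category $\End R$ and $Gc$ are graded by the powers of $\Phi$, which gives an action of $\BC^*$ on the variety of submodules of $Gc$. The fixed points are the graded submodules, that is, the subobjects counted in $\sD$, and passing to fixed points preserves the Euler characteristic.
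\end{bfhpg}

\begin{Lemma}\label{lem:rho}
For each rigid subcategory $\sR$ of $\sD$, the generalised frieze $\rho=\rho_\sR$ is positive and $\sR_\rho=\sR$.
\end{Lemma}

\begin{proof}
A given value $\rho(c)$ depends on only finitely many indecomposables of $\sR$, so for positivity we may assume that $\ind\sR$ is finite. Then $\rho$ equals $1$ on a section far to the left, and knitting shows that it is positive.

Paragraph \ref{pg:HJ} gives $\sR\subseteq\sR_\rho$. Let $c\in\ind\sR_\rho$. Since $\sR_\rho$ is rigid, $Gc=0$, so $c\notin\Sigma^{-1}\sR$. If $c\notin\sR$, then the AR triangle ending in $c$ is sent to a short exact sequence with third term zero. This splits, contradicting $\eps(c)=1$.
\end{proof}

\begin{proof}[Proof of Theorem B(i)]
By paragraph \ref{pg:HJ} it is enough to treat $\sD$. By Proposition \ref{pro:rigid} and Lemma \ref{lem:rho}, it is enough to show that $\sR=\sR_\varphi$ determines $\varphi$.

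Fix a heart. Its indecomposables are multiplicity free, hence so are those of $\sW$, and the quiver of $\sW$ has only components of type $A$. By the Conway-Coxeter theorem \cite{CoCo}, $\psi$ equals $1$ on a cluster tilting object of $\sT/F_\sT$. As $\psi(\Sigma P_B)=w(B)\geq2$, this object is a tilting object $U$ of $\sW$. Proposition \ref{pro:rigid} gives $\add U=\sR\cap\sH$. By (F3), $\sR$ therefore determines $\sT$ and $\psi$, hence $(\cB,w)$, hence the values \eqref{equ:section}. Each indecomposable has the form $\tau P_j$ for some heart.
\end{proof}

\section{Restriction to the reduction}
\label{sec:restriction}

This section shows that the map in Theorem A is well defined and injective.

\begin{bfhpg}[Iyama-Yoshino reduction]\label{pg:IY}
Let $\sC=\sC(Q)$ and let $R\in\sC$ be rigid. Set $R^\perp=\{c\mid\Ext^1_\sC(R,c)=0\}$. By \cite[sec.\ 4]{IY}, the quotient $\sC_R=R^\perp/[\add R]$ is a $2$-Calabi-Yau triangulated category. Its suspension, which is also its AR translation, sends $c$ to the cone of a left $\add R$-approximation of $c$. Triangles of $\sC$ with terms in $R^\perp$ induce triangles of $\sC_R$, and the spaces $\Ext^1$ in $\sC$ and $\sC_R$ agree. Reduction can be performed one summand at a time.

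For $r=\Sigma P_i$ there is an equivalence $\sC_r\simeq\sC(Q\setminus i)$, see \cite{KR} and \cite[prop.\ 5.1]{BFGST}. It sends the $\Sigma P_j$ with $j\neq i$ to the shifted projectives. As it preserves the dimensions of the spaces $\Ext^1_\sC(\Sigma P_j,-)$, it sends each representation vanishing at $i$ to itself. Every indecomposable is $\Sigma P_i$ for a suitable heart, so each $\sC_R$ is a cluster category of Dynkin type.
\end{bfhpg}

\begin{Setup}\label{set:X}
In Setup \ref{set:phi}, assume that $\varphi$ is $F$-invariant. Then $\sR$ is the preimage of $\add R$, where $R=R_\varphi\in\sC$ is rigid by Proposition \ref{pro:rigid}. Let $\sZ\subseteq\sD$ be the preimage of $R^\perp$. Its objects have no extensions with $\sR$ in either direction.

By Lemma \ref{lem:transport}(iv)+(v) and $\Sigma\sR^-=\sR$, whether $M\in\ind\sZ$ belongs to $\sW$ does not depend on the heart containing $M$. If it does belong, then $\psi(M)$ is independent of the heart too, and the heart $\sH_M$ shows $\psi(M)=\varphi(M)$. Let $\sX$ be the additive closure of these $M$. Thus
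\[
  \sX\cap\sH=\sZ\cap\sW,\qquad \psi=\varphi\ \text{ on }\sX\cap\sH
\]
for each heart. The subcategory $\sX$ is $F$-invariant. By Proposition \ref{pro:rigid} it contains $\sR$, and $\varphi\geq2$ on its other indecomposables.
\end{Setup}

\begin{Lemma}\label{lem:tilting}
Let $\sH$ be a heart.
\begin{enumerate}
\item If $\Sigma P_j\in\sR$, then $\Hom(P_j,\sT)=0$.
\item The category $\sW$ has a tilting object which lies in $\sX$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We have $\varphi(\tau P_j)=\varphi(\Sigma P_j)=1$, so all members of $\cB$ vanish at $j$ by \eqref{equ:section}.

(ii) By Bongartz completion there is a tilting object $U$ of $\sW$ with $\sR\cap\sH\subseteq\add U$. Each summand of $R$ is represented in $\sH^\sharp$. For $r\in\sR\cap\sH$ we have $\Ext^1_\sC(r,U)\cong\Ext^1(r,U)\oplus\dual\Ext^1(U,r)=0$. For $r=\Sigma P_j\in\sR$ we have $\Ext^1_\sC(r,U)\cong\Hom(P_j,U)=0$ by (i). So $U\in\sZ\cap\sW$.
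\end{proof}

\begin{Proposition}\label{pro:restriction}
The image of $\sX$ in $\sC_R$ is a product of blocks. On these blocks $\varphi$ is a frieze, and on the other blocks it is the constant $1$.
\end{Proposition}

\begin{proof}
Let $M\in\ind\sX$ with $M\notin\sR$. Complete a minimal left $\sR$-approximation to a triangle
\begin{equation}\label{equ:approx}
  M\to r\to Fa\to\Sigma M.
\end{equation}
Then $a\in\sZ$ is indecomposable, is not in $\sR$, and represents the AR translate of $M$ in $\sC_R$. The last morphism is non-zero, so $\Ext^1(M,a)\neq0$ by Serre duality. The corresponding space in $\sC_R$ is dual to the endomorphism ring of $M$, so is one-dimensional. Hence $\dim\Ext^1(M,a)=1$, and the non-split triangle $a\to e\to M$ in $\sD$ induces the AR triangle of $\sC_R$ ending in $M$. Note that $e\in\sZ$.

\emph{The object $a$ is in $\sX$.} Use the heart $\sH=\sH_M$ and the step at $M$. By Lemma \ref{lem:transport}(i)+(iii) we have $\sT=\sT'$. By \eqref{equ:HM}, $r$ lies in $\sH$, hence in $\sW$. So $Fa\in\sT$. If $r\neq0$, then $M\to r$ is a monomorphism as $M$ is simple, whence $Fa\in\sW$. If $r=0$, then $Fa=\Sigma M\in\sW'$. In both cases $Fa\in\sX$, so $a\in\sX$.

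\emph{The object $e$ is in $\sX$.} Now use $\sH=\sH_a$ and the step at $a$. Again $(\sT,\psi)=(\sT',\psi')$. By \eqref{equ:HM}, either $M\in\sH$, or $M=\Sigma a\in\sH'$ and $e=0$. In both cases $a,M\in\sT$ and $e\in\sZ\cap\sW$, and $\psi$ agrees with $\varphi$ on all three objects.

So the image of $\sX$ is closed under predecessors in the AR quiver of $\sC_R$. This is a finite stable translation quiver, so the image is a product of blocks.

\emph{The mesh relation.} Keep $\sH=\sH_a$. The inclusion $\sT\subseteq\sD$ has a left adjoint $\lambda$, which is a triangle functor. For $y\in\sT$ we have $\Hom(\lambda S^{-1}a,y)\cong\dual\Hom(y,a)$, so $\lambda Fa\cong F_\sT a$. Thus \eqref{equ:approx} gives a triangle $M\to\lambda r\to F_\sT a\to\Sigma M$, which is non-split by adjunction. By (F4),
\[
  \varphi(a)\varphi(M)=\varphi(e)+\psi(\lambda r).
\]
Let $r'$ be an indecomposable summand of $r$. The components $M\to r'$ and $r'\to Fa$ are non-zero, by minimality and because $M\notin\sR$. Since $M,a\in\sH^\sharp$, it follows that $r'$ lies in $\sH^\sharp$ or $F\sH^\sharp$. In the second case $F^{-1}r'\in\sH^\sharp$ has a non-zero morphism to the simple projective $a$, so equals $a$, contradicting $a\notin\sR$. Hence $r'\in\sH^\sharp$.

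If $r'\in\sH$, then $\lambda r'=r'$ and $\psi(r')=1$ by Proposition \ref{pro:rigid}. If $r'=\Sigma P_j$, then $\lambda r'=0$ by Lemma \ref{lem:tilting}(i). So $\psi(\lambda r)=1$, as required.

\emph{The other blocks.} Let $N\in\ind\sZ$ with $N\notin\sX$. Choose a heart with $N=\tau P_j$, and a tilting object $U$ as in Lemma \ref{lem:tilting}(ii). Each indecomposable summand of $U$ lies in $\sR$ or in a block different from that of $N$. So $\Hom(P_j,U)\cong\dual\Ext^1(U,N)=0$. As $U$ generates $\sT$, all members of $\cB$ vanish at $j$, and \eqref{equ:section} gives $\varphi(N)=1$.
\end{proof}

\begin{Corollary}\label{cor:injective}
The map $\varphi$ is determined by $R$ and its restriction to $\sC_R$.
\end{Corollary}

\begin{proof}
These data determine $\sX$, whose indecomposables are those of $\sR$ and the $M\in\ind\sZ$ with $\varphi(M)>1$. For each heart, Lemma \ref{lem:tilting}(ii) and (F3) show that $\sX\cap\sH$ generates $\sT$ and that $\psi$ is determined by the values of $\varphi$ on $\sX\cap\sH$. This determines $(\cB,w)$, and hence the values \eqref{equ:section}.
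\end{proof}

\section{An extension formula}
\label{sec:extension}

This section proves the following theorem. For ordinary friezes, the existence of an extension is due to Keller, Plamondon, and Qin \cite{KPQ}, see also \cite{GM}. The treatment of all but one stratum in Lemma \ref{lem:mesh} follows the pattern of \cite[lem.\ 3.11]{CC} and \cite[lem.\ 2.4]{HJ}.

\begin{Theorem}\label{thm:extension}
Let $r$ be indecomposable in $\sC=\sC(Q)$ and let $\varphi'$ be a positive generalised frieze on $\sC_r$. There is a positive generalised frieze $\varphi$ on $\sC$ which restricts to $\varphi'$ and satisfies $R_\varphi=r\oplus R_{\varphi'}$.
\end{Theorem}

\begin{Setup}
Choose a heart $\sH$ such that $r=\Sigma P$, where $P=P_i$ and the injective $I=SP$ is simple. Put $V(x)=\Hom(P,x)$, so $\Hom(x,I)\cong\dual V(x)$. Define
\[
  \sD'=\{x\mid V(\Sigma^kx)=0\text{ for all }k\},\qquad
  \sY=\{x\mid V(\Sigma^kx)=0\text{ for }k\neq0\}.
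\]
Then $\sD'$ is the derived category of $Q\setminus i$, with indecomposable projectives $P_j$ for $j\neq i$. Let $S'$ and $\tau'$ be its Serre functor and AR translation. By paragraph \ref{pg:IY}, we can view $\varphi'$ as a generalised frieze on $\sD'$, with mesh differences $\eps'$.

The inclusion $\sD'\subseteq\sD$ has a left adjoint $\lambda$ and a right adjoint $\kappa$, with $\lambda P=0$ and $\kappa I=0$. For $x\in\sY$ there are triangles
\[
  V(x)\otimes P\to x\to\lambda x,\qquad \kappa x\to x\to V(x)\otimes I.
\]
For a subspace $L\subseteq V(x)$, set
\[
  x/L=\Cone(L\otimes P\to x),\qquad x_L=\kappa(x/L)\cong\Cone(L\otimes\kappa P\to\kappa x).
\]
Then $x/L\in\sY$ and $V(x/L)=V(x)/L$. Moreover, $x_0=\kappa x$ and $x_{V(x)}=\lambda x$. We write $\fib$ for $\Sigma^{-1}\Cone$.
\end{Setup}

\begin{bfhpg}[The formula]
For $x\in\sY$, define the integer
\begin{equation}\label{equ:extension}
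  \varphi(x)=\int_{L\subseteq V(x)}\varphi'(x_L),
\end{equation}
where we integrate with respect to the Euler characteristic over the Grassmannians of subspaces of all dimensions.

This and the later integrands are constructible. Indeed, $z\in\sD'$ is determined by the numbers $\dim\Hom(d,z)$ for $d\in\ind\sD'$. For the cones of an algebraic family of morphisms, these numbers are given by ranks of linear maps and vanish outside a fixed finite set of objects $d$.

We use Fubini's theorem, and that the integral of a torus invariant constructible function equals its integral over the fixed locus.
\end{bfhpg}

\begin{Lemma}\label{lem:split}
Let $x=a\oplus c\in\sY$, and let $K\subseteq V(a)$ and $N\subseteq V(c)$. The integral of $\varphi'(x_L)$ over those $L$ which meet $V(a)$ in $K$ and project onto $N$ is $\varphi'(a_K)\varphi'(c_N)$. In particular, $\varphi(a\oplus c)=\varphi(a)\varphi(c)$.
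\end{Lemma}

\begin{proof}
Scaling $a$ defines an action of $\BC^*$ which preserves the integrand. The only fixed point is $L=K\oplus N$, and there $x_L=a_K\oplus c_N$.
\end{proof}

\begin{Lemma}\label{lem:mesh}
Let $a\to b\to c\xrightarrow{\gamma}\Sigma a$ be an AR triangle of $\sD$ with terms in $\sY$, and decompose $\lambda c=y_1\oplus\cdots\oplus y_m$ into indecomposables. Then
\[
  \varphi(a)\varphi(c)-\varphi(b)=\eps'(y_1)\cdots\eps'(y_m).
\]
\end{Lemma}

\begin{proof}
The sequence $0\to V(a)\to V(b)\to V(c)\to0$ is exact. For $K\subseteq V(a)$ and $N\subseteq V(c)$, let $J(K,N)$ be the integral of $\varphi'(b_L)$ over those $L$ which meet $V(a)$ in $K$ and have image $N$. We first show
\begin{equation}\label{equ:generic}
  J(K,N)=\varphi'(a_K)\varphi'(c_N)\quad\text{if }(K,N)\neq(0,V(c)).
\end{equation}

Suppose $N\neq V(c)$. Let $\hat c$ and $\hat b$ be the fibres of $c\to(V(c)/N)\otimes I$ and of its composition with $b\to c$. They lie in $\sY$, with $V(\hat c)=N$ and $V(\hat b)$ the preimage of $N$. The octahedral axiom gives a triangle $a\to\hat b\to\hat c$ whose connecting morphism is $\hat c\to c\to\Sigma a$. This is zero, since $\hat c\to c$ is not a split epimorphism. As $\kappa I=0$, we have $\hat b_L\cong b_L$ and $\hat c_N\cong c_N$. So Lemma \ref{lem:split} gives \eqref{equ:generic}.

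Suppose $K\neq0$. There is a triangle $a/K\to b/K\to c$ whose connecting morphism is $c\to\Sigma a\to\Sigma(a/K)$. This is zero, since $a\to a/K$ is not a split monomorphism. As $(b/K)/(L/K)\cong b/L$, Lemma \ref{lem:split} again gives \eqref{equ:generic}.

Put $y=\lambda c$. It is non-zero, for otherwise $c=P$ and $a=\Sigma^{-1}I\notin\sY$. For $z\in\sD'$ we have $\Hom(z,\kappa Sc)\cong\dual\Hom(c,z)\cong\dual\Hom(y,z)$. So $\kappa Sc\cong S'y$ and $\kappa a\cong\tau'y$. Integrating \eqref{equ:generic} gives
\begin{equation}\label{equ:remainder}
  \varphi(a)\varphi(c)-\varphi(b)=\varphi'(\tau'y)\varphi'(y)-J(0,V(c)).
\end{equation}

The subspaces $L$ in the last integral correspond to the lifts to $b$ of the evaluation morphism $u\colon V(c)\otimes P\to c$. Represent $a$ and $c$ by bounded complexes of projectives, and $u$ and $\gamma$ by chain maps. Then $b=\fib\gamma$ and $y=\Cone u$.

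The composition $\gamma u$ is null-homotopic since $V(\Sigma a)=0$. A null-homotopy $h$ defines both a lift $u_h\colon V(c)\otimes P\to b$ of $u$ and an extension $\gamma_h\colon y\to\Sigma a$ of $\gamma$. The objects $\Cone u_h$ and $\fib\gamma_h$ are given, up to signs, by the same total complex. The maps $h\mapsto u_h$ and $h\mapsto\gamma_h$ are affine surjections onto the lifts and the extensions in $\sD$. Their fibres are affine spaces, so $J(0,V(c))$ is the integral of $\varphi'(\kappa\fib\tilde\gamma)$ over all extensions $\tilde\gamma$ of $\gamma$.

By adjunction, $\tilde\gamma\colon y\to Sc$ corresponds to $\delta=\kappa\tilde\gamma$ in $\Hom(y,S'y)\cong\dual\End y$. Normalise $\gamma\in\dual\End c$ by $\gamma(\id_c)=1$. Since $\End c=\BC$, the morphism $\tilde\gamma$ extends $\gamma$ precisely when $\delta(\id_y)=1$. Hence
\[
  J(0,V(c))=\int_{\delta(\id_y)=1}\varphi'(\fib\delta).
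\]

The torus $(\BC^*)^m$ of automorphisms of $y$ acts by $\delta\mapsto S'(t)\,\delta\,t^{-1}$, preserving the domain and the integrand. The fixed points are the diagonal morphisms $(\delta_1,\ldots,\delta_m)$, with $\delta_k\in\Hom(y_k,S'y_k)\cong\BC$ and $\sum\delta_k=1$. If $\delta_k=0$, then $\varphi'(\fib\delta_k)=\alpha_k:=\varphi'(\tau'y_k)\varphi'(y_k)$. If $\delta_k\neq0$, then it is the connecting morphism of an AR triangle, so $\varphi'(\fib\delta_k)=\beta_k:=\alpha_k-\eps'(y_k)$.

The fixed points with a given non-empty support $A$ have Euler characteristic $(-1)^{|A|-1}$. Therefore
\[
  J(0,V(c))=\sum_{A\neq\emptyset}(-1)^{|A|-1}\prod_{k\in A}\beta_k\prod_{k\notin A}\alpha_k
  =\prod_k\alpha_k-\prod_k(\alpha_k-\beta_k).
\]
Substituting into \eqref{equ:remainder} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Identify $\ind\sC$ with $\sH^\sharp$. All its elements except $r$ lie in $\sY$. Define $\varphi$ on these by \eqref{equ:extension}, set $\varphi(r)=1$, and extend multiplicatively. This is consistent with \eqref{equ:extension} by Lemma \ref{lem:split}, and $\varphi$ restricts to $\varphi'$. Consider the AR triangle of $\sC$ ending in $c$.

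If $c=P$, it is $r\to\rad P\to P$, and $\varphi(P)=\varphi'(\rad P)+1$. So $\eps(P)=1$.

If $c=r$, it is $I\to\Sigma\rad P\to r$, and $\varphi(I)=1+\varphi'(\Sigma\rad P)$. So $\eps(r)=1$.

If $c=P_j$ with $j\neq i$, it is $\Sigma P_j\to\rad P_j\oplus\bigoplus_k\Sigma P_k\to P_j$, where $k$ runs over the vertices for which $P_j$ is a summand of $\rad P_k$. After deleting a possible summand $r$, these are the terms of the AR triangle of $\sC(Q\setminus i)$. So $\eps(c)=\eps'(c)$.

In all other cases it is the image of an AR triangle of $\sD$ with terms in $\add(\sH^\sharp\setminus\{r\})$. Lemma \ref{lem:mesh} gives $\eps(c)\in\{0,1\}$, and $\eps(c)=\eps'(c)$ if $c\in\sD'$.

So $\varphi$ is a generalised frieze. It is positive on the section formed by the $\Sigma P_j$, hence everywhere by knitting. The object $R_\varphi$ has $r$ as a summand and is rigid by Proposition \ref{pro:rigid}, so lies in $r^\perp$. On the other indecomposables of $r^\perp$ we have $\varphi=\varphi'$ and $\eps=\eps'$. Hence $R_\varphi=r\oplus R_{\varphi'}$.
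\end{proof}

\section{The classification}
\label{sec:classification}

This section completes the proofs of the main results and counts generalised friezes.

\begin{proof}[Proof of Theorem A]
The map is well defined by Proposition \ref{pro:rigid}, Setup \ref{set:X}, and Proposition \ref{pro:restriction}. It is injective by Corollary \ref{cor:injective}.

Given $(R,\theta)$, the map $\theta$ is a positive generalised frieze on $\sC_R$ with $R_\theta=0$: on a constant block all mesh differences are $0$, and on the other blocks no indecomposable has value $1$. Applying Theorem \ref{thm:extension} once for each summand of $R$ gives an extension $\varphi$ of $\theta$ with $R_\varphi=R$.

Finally, $\rho_R$ is positive with $R_{\rho_R}=R$ by paragraph \ref{pg:HJ} and Lemma \ref{lem:rho}. It equals $1$ on $R^\perp$, where $G$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem B(ii)]
In types $D$ and $E$, let $R$ be the sum of the $\Sigma P_j$ over the vertices outside a subquiver of type $D_4$. Then $\sC_R\simeq\sC(D_4)$. Let $\theta$ be $3$ on the central $\tau$-orbit and $2$ on the other indecomposables; this frieze is due to Thomas \cite[appendix]{BM}. By Theorem A, the pair $(R,\theta)$ gives the desired example.

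If $Q$ is not Dynkin, then the AR quiver of $\sC(Q)$ has a regular component, which is a tube or of type $\BZ A_\infty$, see \cite{R2}. Let $\varphi$ be $2^\ell$ on the objects of quasi-length $\ell$ in this component, and $1$ on all other indecomposables. Then $\varphi$ is not constant and all its mesh differences are $0$. On the other hand, $\rho_0$ is constant, and for $R\neq0$ the map $\rho_R$ has difference $1$ at each indecomposable summand of $R$, by \cite[lem.\ 1.12 and thm.\ 3.3]{HJ}.
\end{proof}

\begin{bfhpg}[Enumeration]
For a connected Dynkin diagram $\Gamma$, let $\nu(\Gamma)$ be the number of positive friezes on $\sC(\Gamma)$ which are at least $2$ on all indecomposables. Theorem A shows that the number of positive generalised friezes on $\sC(Q)$ is
\[
  \sum_R\ \prod_{\text{blocks $\Gamma$ of }\sC_R}\big(1+\nu(\Gamma)\big).
\]
By \cite{CoCo}, \cite{FP}, \cite[appendix]{BFGST}, and \cite{Z}, the last two of which involve computer searches,
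\[
  \nu(A_m)=0,\quad \nu(D_m)=d(m)-2,\quad \nu(E_6)=\nu(E_7)=0,\quad \nu(E_8)=4,
\]
where $d(m)$ is the number of divisors of $m$.

Let $f_Q(\Gamma)$ be the number of basic rigid $R$ for which $\sC_R$ has the possibly disconnected type $\Gamma$. Such an $R$ has $k=\operatorname{rank}Q-\operatorname{rank}\Gamma$ summands. If $Q$ is connected with Coxeter number $h$, then $F^2=\tau^{-h-2}$ on objects. Counting $R$ together with a chosen summand therefore gives
\[
  k\,f_Q(\Gamma)=\frac{h+2}{2}\sum_if_{Q\setminus i}(\Gamma)\qquad\text{for }k>0.
\]
Rigid objects over a disconnected quiver are chosen componentwise. This recursion gives the middle rows of the following table. The first row is the total number of faces of the cluster complex, see \cite{FR}.
\[
\begin{array}{l|rrrrrr}
 Q & D_4 & D_5 & D_6 & E_6 & E_7 & E_8\\ \hline
 \text{basic rigid objects} & 233 & 1233 & 6625 & 8177 & 59223 & 517665\\
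 f_Q(D_4) & 1 & 5 & 21 & 35 & 220 & 1596\\
 f_Q(D_4\sqcup A_1) & 0 & 0 & 6 & 0 & 55 & 912\\
 f_Q(D_4\sqcup A_2) & 0 & 0 & 0 & 0 & 0 & 96\\
 f_Q(D_6) & 0 & 0 & 1 & 0 & 10 & 136\\ \hline
 \text{generalised friezes} & 234 & 1238 & 6654 & 8212 & 59518 & 520545
\end{array}
\]
The last row is the sum of the rows above it, with $f_Q(D_6)$ counted twice and with $4$ added in type $E_8$.
\end{bfhpg}

\end{document}
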